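\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\diff}{\triangledown_\tau}
\newcommand{\dfd}{\partial_\tau^\alpha}
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}

\title{Asymptotically compatible energy law of the fractional BDF2 scheme
on the optimal step-ratio range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the variable-step fractional BDF2 (L2) scheme for the time-fractional
Cahn--Hilliard model dissipates an asymptotically compatible energy, for every order
$\alpha\in(0,1)$, on all meshes with $0<\tau_k/\tau_{k-1}\le r^\star\approx4.8645$,
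under a step-size bound of the usual type. Earlier energy laws need a positive lower bound on
the step ratios. Without such a bound the formula is not positive semidefinite, so it has no
discrete gradient structure of the standard form. We construct a corrected structure, which after
a sharp reduction of the step also uses the difference of two consecutive equations.
The scheme itself is unchanged. The constant $r^\star$ is the best bound independent of $\alpha$
for an energy law compatible with that of classical BDF2. For each fixed $\alpha$ we also
enlarge the known upper bounds, and we show that some upper bound is necessary.

\medskip\noindent{\bf AMS subject classifications.} 35R11, 65M06, 65M12
\end{abstract}

\section{Introduction}

Solutions of time-fractional phase field models alternate between fast transitions and long
periods of slow coarsening. An adaptive code enlarges its step gradually and cuts it abruptly
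when a transition begins. A stability theory should therefore put no limit on how fast the steps
decrease. We give such a theory for the fractional BDF2 (FBDF2) approximation of the
time-fractional Cahn--Hilliard (TFCH) model
\begin{equation}\label{model}
\partial_t^\alpha\Phi=\kappa\Delta\mu,\qquad \mu=\Phi^3-\Phi-\epsilon^2\Delta\Phi ,
\end{equation}
with $\kappa,\epsilon>0$ and periodic boundary conditions on $\Omega=(0,2\pi)^2$. Here
$\partial_t^\alpha v=\int_0^t\omega_{1-\alpha}(t-s)v'(s)\zd s$ is the Caputo derivative of order
$\alpha\in(0,1)$, with $\omega_{1-\alpha}(t)=t^{-\alpha}/\Gamma(1-\alpha)$. The free energy is
\[
E[\Phi]=\int_\Omega\Big(\frac{\epsilon^2}2|\nabla\Phi|^2+\frac14(\Phi^2-1)^2\Big)\zd\mathbf x .
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$. On functions of mean zero we also use
$\langle v,w\rangle_{-1}=\langle(-\Delta)^{-1}v,w\rangle$ and its norm $\|\cdot\|_{-1}$.
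Tang, Yu and Zhou \cite{TYZ} proved that $E[\Phi(t)]\le E[\Phi(0)]$. Quan, Tang, Wang and Yang
\cite{QTWY} found a memory term whose sum with $E$ is nonincreasing in time.

Let $0=t_0<\dots<t_N$, with steps $\tau_k=t_k-t_{k-1}$, largest step $\tau$, and ratios
$r_k=\tau_k/\tau_{k-1}$. We put $r_1=0$, $r_{N+1}=1$ and $\diff v^k=v^k-v^{k-1}$.
Let $\Pi_{2,k}v$ be the quadratic interpolant at $t_{k-1},t_k,t_{k+1}$. For $n\ge2$ set
\[
V_n=\Pi_{2,k}v\ \text{ on }[t_{k-1},t_k]\quad(1\le k\le n-1),\qquad
V_n=\Pi_{2,n-1}v\ \text{ on }[t_{n-1},t_n],
\]
and let $V_1$ be the linear interpolant on $[t_0,t_1]$. The FBDF2 formula, also called the
L2 formula \cite{LvXu,Kopteva,LLZ}, is
\begin{equation}\label{formula}
(\dfd v)^n=\int_0^{t_n}\omega_{1-\alpha}(t_n-s)V_n'(s)\zd s\qquad\text{for }n\ge1 .
\end{equation}
As $\alpha\to1^-$ it tends to the BDF2 formula with a backward Euler start,
\begin{equation}\label{bdf2}
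D_2v^n=\frac{1+2r_n}{(1+r_n)\tau_n}\diff v^n-\frac{r_n^2}{(1+r_n)\tau_n}\diff v^{n-1}.
\end{equation}
For the classical Cahn--Hilliard equation, Liao, Ji, Wang and Zhang \cite{LJWZ} showed that the
BDF2 method dissipates a modified energy when $0<r_k<r^\star$ and the steps are small. Here
$r^\star\approx4.8645$ is the positive root of $r^{3/2}=1+2r$. For the implicit scheme this energy is
\begin{equation}\label{bdf2energy}
\En[\phi^n]=E[\phi^n]+\frac{r_{n+1}^{3/2}}{2\kappa(1+r_{n+1})\tau_n}\|\diff\phi^n\|_{-1}^2 .
\end{equation}

The results for \eqref{formula} cover fewer meshes. Quan and Wu \cite{QuanWu} proved that
$\sum_k(\diff v^k)(\dfd v)^k\ge0$ for $0.4573328\le r_k\le3.5615528$. The work closest to ours is
that of Liao, Liu and Zhao \cite{LLZ}. They found a \emph{discrete gradient structure} (DGS),
that is, nonnegative quadratic forms $\G_n$ in $\diff v^1,\dots,\diff v^n$ with
\begin{equation}\label{olddgs}
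(\diff v^n)(\dfd v)^n\ge\G_n-\G_{n-1}\qquad\text{for }n\ge2 .
\end{equation}
From it they derived an energy law for \eqref{model} that is \emph{asymptotically compatible}:
their energy tends to \eqref{bdf2energy} as $\alpha\to1^-$. Their condition is
\[
0.4753\le r_k<r^*(\alpha),\qquad\text{where }\min_\alpha r^*(\alpha)\approx4.660 .
\]
As reported in \cite{LiDing}, the journal version of \cite{LLZ} lowers $0.4753$ to $0.3960$.
For nondecreasing steps, Li and Ding \cite{LiDing} raised the upper bound to a function
$\rho^*(\alpha)$ whose minimum is about $4.7476$. The recent $L^2$ error analysis in \cite{QWWY}
assumes $0.86\le r_k\le1.16$. Each of these conditions bounds the ratios from below.

This raises the question \emph{whether the compatible energy law holds, for every $\alpha$,
on the whole step-ratio range of the BDF2 law.} We prove that it does:
Theorem \ref{thm:energy} gives the law, from the first level on, whenever
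\begin{equation}\label{range}
0<r_k\le r^\star\qquad\text{for }k\ge2 .
\end{equation}
The theorem in fact holds under the weaker condition
\begin{equation}\label{mesh}
\begin{aligned}
&0<r_k<R(\alpha)\quad\text{for }k\ge2,\\
&\text{and, only if }\alpha<\tfrac13:\quad r_k\le5\ \text{ whenever }r_{k+1}<\tfrac13 ,
\end{aligned}
\end{equation}
where $R(\alpha)>\max\{r^\star,r^*(\alpha),\rho^*(\alpha)\}$ is the root of an explicit equation.
Condition \eqref{mesh} contains \eqref{range} and all the ranges quoted above.

No refinement of \eqref{olddgs} can give this result, because \eqref{olddgs} is false for small
ratios (Theorem \ref{thm:nodgs}). We prove instead a gradient structure for
\[
(\diff v^n)\Big[(\dfd v)^n+\sigma_n\big((\dfd v)^n-(\dfd v)^{n-1}\big)\Big],
\]
where $\sigma_n\ge0$ vanishes unless $r_n<1/3$. Along a gradient flow the added term is controlled
by the semiconvexity of $E$.

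Three ingredients come from earlier work. The separation of a BDF2-like local part, and its
treatment by step scaling, are from \cite{LLZ,LJWZ}. Our memory term is a truncation of the
continuous one in \cite{QTWY}, which has the form of the Graffi--Volterra free energy of
viscoelasticity. We evaluate it on the interpolant $V_n$, and so need no monotonicity of discrete
kernels. Finally, testing the difference of two equations with the increment is a classical
device for monotone evolution problems \cite{Brezis}.

Section 2 builds the corrected DGS and Section 3 derives the energy law. The main technical
lemma is proved in Section 4. Section 5 shows that $r^\star$ in \eqref{range} is optimal for
compatible energy laws, and that for every $\alpha\in(0,1)$ energy stability fails if the ratios
are left unbounded.

\section{Corrected discrete gradient structure}

In this section the $v^n$ lie in a real inner product space, with product $(\cdot,\cdot)$ and norm
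$|\cdot|$. We use the constants
\[
\beta=1-\alpha,\qquad c_\alpha=\alpha\beta(2-\alpha),\qquad
\nu=\frac{2\beta}{(3-\alpha)(4-\alpha)},\qquad\delta=\frac{\alpha\nu}2 ,
\]
which satisfy $c_\alpha\le2\alpha\beta$ and $\nu\le1/6$. Let
\[
\theta(r)=\frac r{1+r},\qquad \xi(r)=\frac{r^{2-\alpha/2}}{1+r},\qquad
\theta_n=\theta(r_n),\qquad \xi_n=\xi(r_n).
\]
With $w_0=x_0=0$, put
\[
w_n=\diff v^n,\qquad x_n=\tau_n^{-\alpha/2}w_n,\qquad
d_n=\theta_n(w_n-r_nw_{n-1})=\tau_n^{\alpha/2}(\theta_nx_n-\xi_nx_{n-1}).
\]
We work with $\D^n=\Gamma(3-\alpha)(\dfd v)^n$, $\D^0=0$, and the kernels
\[
K(t)=c_\alpha t^{-1-\alpha},\qquad W(t)=\int_t^\infty K(s)\zd s=\beta(2-\alpha)t^{-\alpha}.
\]
Extend $V_n$ by $v^0$ to $s<0$. Then $V_n=V_{n-1}$ on $(-\infty,t_{n-2}]$ for $n\ge2$, and an
integration by parts in \eqref{formula} gives
$\D^n=\int_{-\infty}^{t_n}K(t_n-s)(v^n-V_n(s))\zd s$.
On the last polynomial piece of $V_n$ we have $v^n-V_n(t_n-\tau_ny)=yw_n+y(1-y)d_n$. Hence
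\[
\int_{t_n-\ell\tau_n}^{t_n}K(t_n-s)(v^n-V_n(s))\zd s
=\alpha\tau_n^{-\alpha}\ell^\beta\big[(2-\alpha)w_n+(2-\alpha-\beta\ell)d_n\big]
\]
for $\ell=1$, and also for $\ell=1+1/r_n$ if $n\ge2$. The two choices give, for $n\ge1$ and
$n\ge2$ respectively,
\begin{align}
\D^n&=\alpha\tau_n^{-\alpha}\big[(2-\alpha)w_n+d_n\big]
+\int_{-\infty}^{t_{n-1}}K(t_n-s)(v^n-V_n(s))\zd s,\label{split1}\\
\D^n&=\frac{(2+\alpha/r_n)w_n-\alpha(r_n-\beta)w_{n-1}}{(\tau_n+\tau_{n-1})^{\alpha}}
+\int_{-\infty}^{t_{n-2}}K(t_n-s)(v^{n-1}-V_{n-1}(s))\zd s.\label{split2}
\end{align}
In \eqref{split2} the term $W(\tau_n+\tau_{n-1})w_n$ has been moved from the integral to the fraction.

\subsection{The local part and the step-ratio bound}

The local part of $(\D^n,w_n)$ will be
\begin{align}
J_n&:=\tau_n^{-\alpha}\Big(\big(1+\tfrac{\alpha\beta}2\big)w_n+\alpha d_n,\,w_n\Big)\nonumber\\
&=\Big(1+\frac{\alpha\beta}2+\alpha\theta_n-\frac\alpha2\xi_n\Big)|x_n|^2
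-\frac\alpha2\xi_n|x_{n-1}|^2+\frac\alpha2\xi_n|x_n-x_{n-1}|^2 .\label{local}
\end{align}
The last square is discarded in \cite{LLZ}. We keep it to pay for a possible sharp reduction
of the next step. After allowing for the nonlocal part, the other two coefficients become
\[
q(r)=1+\frac{\alpha\beta}2+\alpha\theta(r)-\frac\alpha2\xi(r)-\frac{c_\alpha}{18r^2(1+r)^2},
\qquad p(r)=\frac\alpha2\xi(r)+\frac{c_\alpha}{5(1+r)},
\]
where \emph{the last term of $q(r)$ is omitted for $0\le r<1/3$}.

For comparison, the bounds $r^*(\alpha)$ of \cite{LLZ} and $\rho^*(\alpha)$ of \cite{LiDing}
both exceed $4$, and they solve, respectively,
\begin{equation}\label{oldroots}
1+\alpha\theta(r)-\alpha\xi(r)=0\quad\text{and}\quad
1+\alpha\theta(r)-\alpha\xi(r)=-\frac{\alpha}{1+r}\Big(\alpha2^{-\alpha}+\frac12-\alpha\Big).
\end{equation}

\begin{lemma}\label{lem:ratio}
For $\alpha\in(0,1)$ the equation $q(r)=p(r)$ has exactly one root $R=R(\alpha)$ in $[2,\infty)$.
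It has the following properties.
\begin{itemize}
\item[(a)] $R>\max\{r^\star,r^*(\alpha),\rho^*(\alpha),1/\alpha\}$.
\item[(b)] Let $3\le\bar r<R$ and $0\le r,r'\le\bar r$. Then $q(r)-p(r')\ge p(R)-p(\bar r)>0$.
If $r'<1/3$, then also $q(r)-p(r')\ge1/2$.
\item[(c)] If $0\le r\le5$, or if $\alpha\ge1/3$ and $0\le r\le R$, then
$-1/4\le\xi(r)-\theta(r)\le10/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=1+r$. For $r\ge1$ we have
$h^2\xi'=r^{1-\alpha/2}[2-\frac\alpha2+(1-\frac\alpha2)r]\ge\sqrt r(3+r)/2$. Therefore
\begin{align}
h^2p'&=\frac\alpha2h^2\xi'-\frac{c_\alpha}5\ge\frac{3\alpha}5&&\text{for }r\ge1,\label{pprime}\\
h^2q'&=\alpha-\frac\alpha2h^2\xi'+\frac{c_\alpha(1+2r)}{9r^3h}
\le\alpha\Big(1-\frac{5\sqrt2}4+\frac1{18}\Big)<0&&\text{for }r\ge2.\nonumber
\end{align}
So $\Psi=q-p$ decreases strictly on $[2,\infty)$, and it tends to $-\infty$. On this interval
\begin{equation}\label{Psi}
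\Psi=1+\alpha\theta-\alpha\xi+\alpha\beta\,e(r),\qquad
e(r)=\frac12-(1+\beta)\Big(\frac1{5h}+\frac1{18r^2h^2}\Big).
\end{equation}

(a) At $r=r^\star$ we have $\xi=(1+\theta)r^{\beta/2}$, so that
\[
\frac{\Psi(r^\star)}{\alpha\beta}=\frac1\alpha+e(r^\star)
-\big(1+\theta(r^\star)\big)\frac{(r^\star)^{\beta/2}-1}\beta .
\]
Since $4.86<r^\star<4.87$, we have $1+\theta(r^\star)<1.83$ and $e(r^\star)>0.465-0.035\beta$.
The last quotient is convex in $\beta\in[0,1]$, with end values $\frac12\ln r^\star<0.792$ and
$\sqrt{r^\star}-1<1.21$. Using $1/\alpha\ge1+\beta$, we obtain
\[
\frac{\Psi(r^\star)}{\alpha\beta}\ge1.465+0.965\beta-1.83(0.792+0.418\beta)\ge0.015+0.2\beta>0 .
\]
Thus $R$ exists, is unique, and exceeds $r^\star$. Next, $e(r)>2/5$ for $r\ge4$, and
$2^{-\alpha}\le1-\alpha/2$ gives $\alpha2^{-\alpha}+\frac12-\alpha\le\beta$. By \eqref{oldroots}
and \eqref{Psi}, $\Psi>\alpha\beta/5$ at $r^*(\alpha)$ and at $\rho^*(\alpha)$. If $1/\alpha\ge4$,
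then $\alpha\xi(1/\alpha)\le1$ and so $\Psi(1/\alpha)>0$. This proves (a).

(b) We have $2p(R)=p(R)+q(R)=1+\frac{\alpha\beta}2+\alpha\theta(R)+c_\alpha b$ with $0<b<1/25$
and $4/5<\theta(R)<1$. Hence
\begin{equation}\label{pR}
\frac12+\frac{2\alpha}5+\frac{\alpha\beta}4\le p(R)\le1-\frac\beta2+0.29\,\alpha\beta
\le1-\frac{\alpha\beta}5 .
\end{equation}
For $r\le2$ we have $\xi\le2\theta$, and so
$q(r)\ge1+\frac12\alpha\beta-\frac9{16}\alpha\beta\ge p(R)$. For $2\le r\le R$ we have
$q(r)\ge q(R)=p(R)$. For $r'\le1$ we have $\xi(r')\le\theta(r')$, and so $p(r')\le\alpha/2<p(3)$.
Together with \eqref{pprime} this gives $p(r')\le p(\bar r)<p(R)$ for all $r'\le\bar r$.
If $r'<1/3$, then $p(r')\le\frac18\alpha+\frac25\alpha\beta\le p(R)-\frac12$ by \eqref{pR}.

(c) The difference $\xi-\theta=\theta(r^{1-\alpha/2}-1)$ is at least $-r(1-r)\ge-1/4$ for $r\le1$,
and is nonnegative for $r\ge1$. For $r\le5$ it is at most $\frac56\cdot4$. For $5<r\le R$, the
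inequalities $\Psi\ge0$ and $e\le1/2$ give $\xi-\theta\le1/\alpha+\beta/2$, which is at most
$10/3$ when $\alpha\ge1/3$.
\end{proof}

For instance, $R(1/2)\approx5.57$, whereas $r^*(1/2)\approx5.10$.

\subsection{The nonlocal part}

Put $H_0=T_1=Y_1=0$, and define the nonnegative quantities
\begin{align*}
H_n&=\frac12\int_{-\infty}^{t_{n-1}}K(t_n-s)|v^n-V_n(s)|^2\zd s&&(n\ge1),\\
T_n&=\frac12\int_{t_{n-2}}^{t_{n-1}}K(t_n-s)|v^{n-1}-V_n(s)|^2\zd s&&(n\ge2),\\
Y_n&=\frac12\int_{-\infty}^{t_{n-2}}\big[K(t_{n-1}-s)-K(t_n-s)\big]|v^{n-1}-V_{n-1}(s)|^2\zd s&&(n\ge2).
\end{align*}

\begin{lemma}\label{lem:identity}
On every mesh, $(\D^n,w_n)=J_n+H_n-H_{n-1}+Y_n-T_n$ for $n\ge1$.
\end{lemma}

\begin{proof}
Take the inner product of \eqref{split1} with $w_n$. Under the integral use
$2(v^n-V_n,w_n)=|v^n-V_n|^2-|v^{n-1}-V_n|^2+|w_n|^2$. The last term contributes
$\frac12W(\tau_n)|w_n|^2$. Since $(2-\alpha)(\alpha+\beta/2)=1+\alpha\beta/2$, we get
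\[
(\D^n,w_n)=J_n+H_n-\frac12\int_{-\infty}^{t_{n-1}}K(t_n-s)|v^{n-1}-V_n(s)|^2\zd s .
\]
The subtracted term vanishes for $n=1$. For $n\ge2$ it equals $T_n+H_{n-1}-Y_n$, because
$V_n=V_{n-1}$ on $(-\infty,t_{n-2}]$.
\end{proof}

Thus the history before $t_{n-2}$ imposes no condition on the mesh. The only loss is $T_n$,
a quadratic form in $w_n/r_n$ and $w_{n-1}$. For small $r_n$ it cannot be absorbed by $J_n$.
Part (b) of the next lemma absorbs it by means of $\D^n-\D^{n-1}$. The proof is in Section 4.

\begin{lemma}\label{lem:main}
Let $n\ge2$.
\begin{itemize}
\item[(a)] If $r_n\ge1/3$, then
\[
T_n\le\frac{c_\alpha}{18r_n^2(1+r_n)^2}|x_n|^2+\frac{c_\alpha}{5(1+r_n)}|x_{n-1}|^2 .
\]
\item[(b)] If $0<r_n<1/3$, then the number $\zeta(r_n)$ defined in \eqref{zeta} lies in $[1,2]$, and
\begin{align*}
\frac\nu{r_n}(\D^n-\D^{n-1},w_n)+Y_n-T_n\ge{}&\frac\nu2r_n^{\alpha-1}|x_n|^2
-\frac{c_\alpha}{5(1+r_n)}|x_{n-1}|^2\\
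&-\delta\big|(\zeta(r_n)+\theta_{n-1})x_{n-1}-\xi_{n-1}x_{n-2}\big|^2 .
\end{align*}
\end{itemize}
\end{lemma}

If $n\ge2$ and $r_n<1/3$, set
\[
\chi_n=1,\qquad\sigma_n=\nu/r_n,\qquad z_{n-1}=(\zeta(r_n)+\theta_{n-1})x_{n-1}-\xi_{n-1}x_{n-2}.
\]
Otherwise set $\chi_n=\sigma_n=0$ and $z_{n-1}=0$. Define $\G_0=0$ and, for $n\ge1$,
\begin{equation}\label{G}
\G_n=H_n+p(r_{n+1})|x_n|^2+\delta|z_n|^2,\qquad
g_n=q(r_n)-p(r_{n+1})-\tfrac53\alpha\beta\chi_{n+1}.
\end{equation}
Then $\G_n$ is a nonnegative quadratic form in $w_1,\dots,w_n$. Its coefficients depend only on
$\alpha$ and $t_1,\dots,t_{n+1}$.

\begin{theorem}\label{thm:dgs}
Let $\alpha\in(0,1)$ and let the mesh satisfy \eqref{mesh}. Then for every sequence $\{v^n\}$,
\[
\big(\D^n+\sigma_n(\D^n-\D^{n-1}),\,w_n\big)\ge\G_n-\G_{n-1}
+\Big(g_n+\frac12\sigma_nr_n^\alpha\Big)\frac{|w_n|^2}{\tau_n^\alpha}\qquad\text{for }1\le n\le N.
\]
If $\bar r\in[3,R)$ is any upper bound for the step ratios, then
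\begin{equation}\label{gstar}
g_n\ge g_*:=\min\big\{\tfrac1{12},\,p(R)-p(\bar r)\big\}>0 .
\end{equation}
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:identity} with \eqref{local}. For $n\ge2$ use also Lemma \ref{lem:main}(a)
and $Y_n\ge0$ if $r_n\ge1/3$, and Lemma \ref{lem:main}(b) if $r_n<1/3$. In every case the
left-hand side of the claimed inequality is at least
\[
H_n-\G_{n-1}+\Big(q(r_n)+\frac12\sigma_nr_n^\alpha\Big)|x_n|^2+\frac\alpha2\xi_n|x_n-x_{n-1}|^2 .
\]
This proves the inequality if $\chi_{n+1}=0$. If $\chi_{n+1}=1$, it remains to show that
\begin{equation}\label{reserve}
\delta|z_n|^2\le\frac\alpha2\xi_n|x_n-x_{n-1}|^2+\frac53\alpha\beta|x_n|^2 .
\end{equation}
Write $z_n=\xi_n(x_n-x_{n-1})+b_nx_n$ with $b_n=\zeta(r_{n+1})+\theta_n-\xi_n$. By \eqref{mesh},
Lemma \ref{lem:ratio}(c) applies to $r_n$. It gives $|b_n|\le7/3$ and $\xi_n\le13/3$, and in
particular $\nu\xi_n<1$. Young's inequality yields
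\[
\delta|z_n|^2\le\frac{\delta\xi_n}\nu|x_n-x_{n-1}|^2+\frac{\delta b_n^2}{1-\nu\xi_n}|x_n|^2 .
\]
Here $\delta/\nu=\alpha/2$, and
\[
\frac{\delta b_n^2}{1-\nu\xi_n}\le\frac{49}9\cdot\frac{\alpha\beta}{6-\frac{11}3\beta+\beta^2}
\le\frac{49}{30}\alpha\beta\le\frac53\alpha\beta .
\]
This proves \eqref{reserve}. The bound \eqref{gstar} follows from Lemma \ref{lem:ratio}(b) and
$\frac53\alpha\beta\le\frac5{12}$.
\end{proof}

\section{Energy law of the FBDF2 scheme}

We consider the implicit scheme of \cite{LLZ}, with periodic initial data $\phi^0\in H^1(\Omega)$:
\begin{equation}\label{scheme}
(\dfd\phi)^n=\kappa\Delta\mu^n,\qquad\mu^n=(\phi^n)^3-\phi^n-\epsilon^2\Delta\phi^n
\qquad\text{for }n\ge1 .
\end{equation}
Let $\Lambda=\kappa\Gamma(3-\alpha)/(4\epsilon^2)$. By \cite[Theorem 3.1]{LLZ}, the scheme is
uniquely solvable if $\Lambda\tau_n^\alpha\le(2-\alpha+2r_n)/(1+r_n)$ for all $n$, and thus if
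$\Lambda\tau^\alpha\le1$. By \eqref{split1} and \eqref{split2}, the coefficient $B_0^{(n)}$ of
$\diff v^n$ in $(\dfd v)^n$ is positive. Integrating \eqref{scheme} over $\Omega$ then shows by
induction that $\phi^n-\phi^0$ has mean zero. So Section 2 applies to $v^n=\phi^n-\phi^0$ with
the product $\langle\cdot,\cdot\rangle_{-1}$. With $\G_n$ from \eqref{G}, define
\begin{equation}\label{energy}
\En_\alpha[\phi^n]=E[\phi^n]+\frac{\G_n}{\kappa\Gamma(3-\alpha)}\qquad\text{for }n\ge0 .
\end{equation}

\begin{theorem}\label{thm:energy}
Let $\alpha\in(0,1)$. Assume that $0<r_k\le r^\star$ for $k\ge2$ or, more generally, that
\eqref{mesh} holds. Then every solution of \eqref{scheme} satisfies
$\En_\alpha[\phi^n]\le\En_\alpha[\phi^{n-1}]$ at each level $n\ge1$ at which
\begin{equation}\label{step}
\tau_n^\alpha\le\frac{4\epsilon^2}{\kappa\Gamma(3-\alpha)}\cdot
\frac{2g_n+\sigma_nr_n^\alpha}{1+2\sigma_n}.
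\end{equation}
Condition \eqref{step} holds at all levels if
\begin{equation}\label{stepsimple}
\tau^\alpha\le\frac{8\epsilon^2g_*}{\kappa\Gamma(3-\alpha)},
\end{equation}
a bound that depends neither on $N$ nor on the smallest step ratio. In that case
\[
E[\phi^n]\le\En_\alpha[\phi^n]\le\En_\alpha[\phi^{n-1}]\le\dots\le\En_\alpha[\phi^0]=E[\phi^0].
\]
\end{theorem}

\begin{proof}
Let $w=\diff\phi^n$. From $\|w\|^2\le\|\nabla w\|\,\|w\|_{-1}$ we get
$\epsilon^2\|\nabla w\|^2-\|w\|^2\ge-\|w\|_{-1}^2/(4\epsilon^2)$. Since $s\mapsto s^4$ is convex,
\begin{align*}
\langle\mu^n,w\rangle-E[\phi^n]+E[\phi^{n-1}]&\ge\frac{\epsilon^2}2\|\nabla w\|^2-\frac12\|w\|^2
\ge-\frac1{8\epsilon^2}\|w\|_{-1}^2,\\
\langle\mu^n-\mu^{n-1},w\rangle&\ge\epsilon^2\|\nabla w\|^2-\|w\|^2\ge-\frac1{4\epsilon^2}\|w\|_{-1}^2 .
\end{align*}
The second line is needed only for $n\ge2$, because $\sigma_1=0$. The scheme gives
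$\langle\D^j,w\rangle_{-1}=-\kappa\Gamma(3-\alpha)\langle\mu^j,w\rangle$ for $j\ge1$. Hence
\[
\big\langle\D^n+\sigma_n(\D^n-\D^{n-1}),w\big\rangle_{-1}
\le-\kappa\Gamma(3-\alpha)\big(E[\phi^n]-E[\phi^{n-1}]\big)+\frac\Lambda2(1+2\sigma_n)\|w\|_{-1}^2 .
\]
Theorem \ref{thm:dgs} bounds the left-hand side from below, and we obtain
\[
\kappa\Gamma(3-\alpha)\big(\En_\alpha[\phi^n]-\En_\alpha[\phi^{n-1}]\big)
\le-\frac{2g_n+\sigma_nr_n^\alpha-(1+2\sigma_n)\Lambda\tau_n^\alpha}{2\tau_n^\alpha}\|w\|_{-1}^2 .
\]
The right-hand side is nonpositive under \eqref{step}.

Under \eqref{stepsimple} we have $\Lambda\tau_n^\alpha\le2g_*\le2g_n$. For $n\ge2$ we also have
$2\Lambda\tau_n^\alpha=2\Lambda\tau_{n-1}^\alpha r_n^\alpha\le r_n^\alpha$, since $g_*\le1/12$.
These two inequalities imply \eqref{step}. The final chain follows from $\G_n\ge0=\G_0$.
\end{proof}

\begin{remark}[asymptotic compatibility]
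Fix the mesh and let $\alpha\to1^-$. Then $c_\alpha$, $\delta$, $\sigma_n$ and $W(\tau_n)$ tend
to zero, and hence so does the form $H_n$. The energy \eqref{energy} therefore tends to the BDF2
energy \eqref{bdf2energy}. Condition \eqref{step} tends to the corresponding BDF2 condition
\[
\tau_n\le\frac{4\epsilon^2}\kappa\Big(\frac{2+4r_n-r_n^{3/2}}{1+r_n}
-\frac{r_{n+1}^{3/2}}{1+r_{n+1}}\Big).
\]
For fixed $\bar r<r^\star$, the constant $g_*$ is bounded below uniformly in $\alpha$. Indeed,
\eqref{pprime} and \eqref{pR} give
$p(R)-p(\bar r)\ge\max\{\alpha(r^\star-\bar r)/60,\ \frac12-3\alpha\}$.
\end{remark}

\begin{remark}[comparison of step sizes]
The step-size condition in \cite[Theorem 3.2]{LLZ} is $\Lambda\tau_n^\alpha\le\mathrm g$ for
$n\ge2$, where $\mathrm g=2+2\alpha\theta_n-\alpha\xi_n-\alpha\xi_{n+1}$.
If $r_n,r_{n+1}\ge0.4753$, then $\sigma_n=\chi_{n+1}=0$ and
\[
2g_n-\mathrm g=\alpha\beta-c_\alpha\Big(\frac1{9r_n^2(1+r_n)^2}+\frac2{5(1+r_{n+1})}\Big)
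\ge\alpha\beta\big(1-2(0.226+0.272)\big)>0 .
\]
So on the meshes of that theorem, \eqref{step} is the weaker requirement.
\end{remark}

\begin{remark}[other gradient flows]\label{rem:general}
The proof uses only the semiconvexity of $E$. It applies to $(\dfd v)^n=-\mathsf E'(v^n)$ in any
Hilbert space in which $\mathsf E+\frac L2|\cdot|^2$ is convex, with $\kappa=1$ in
\eqref{energy} and $\Lambda=L\,\Gamma(3-\alpha)$. This includes the time-fractional Allen--Cahn
equation. For convex $\mathsf E$ it gives $\mathsf E(v^n)\le\mathsf E(v^0)$ under \eqref{mesh},
with no step-size condition.
\end{remark}

\section{Proof of Lemma \ref{lem:main}}

Fix $n\ge2$. Write $r=r_n$, $h=1+r$ and $u=\tau_{n-1}^{-\alpha/2}w_n/r=r^{\alpha/2-1}x_n$.
Comparing the values at $y=-r,0,1$ shows that
\begin{equation}\label{piece}
v^{n-1}-V_n(t_{n-1}-\tau_{n-1}y)=\frac yh\Big[(1-y)\frac{w_n}r+(r+y)w_{n-1}\Big]
\qquad\text{for }-r\le y\le1 .
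\end{equation}
Consequently
\begin{equation}\label{T}
T_n=I_0|u|^2+2I_1(u,x_{n-1})+I_2|x_{n-1}|^2,\qquad
I_j=\frac{c_\alpha}{2h^2}\int_0^1\frac{y^2(1-y)^{2-j}}{(r+y)^{1+\alpha-j}}\zd y .
\end{equation}
In $I_0$ and $I_1$ we use $r+y\ge hy$ and evaluate the resulting Beta integrals. In $I_2$ we use
Jensen's inequality for the measure $3y^2\zd y$. This gives
\begin{equation}\label{I}
I_0\le\frac\delta{h^{3+\alpha}},\qquad
0\le I_1\le\frac{c_\alpha h^{-2-\alpha}}{2(3-\alpha)(4-\alpha)}\le\frac\delta{h^{2+\alpha}},\qquad
I_2\le\frac{c_\alpha}{6h^2}\Big(r+\frac34\Big)^\beta .
\end{equation}

\subsection{Proof of Lemma \ref{lem:main}(a)}

Let $r\ge1/3$. Since $r^\alpha(r+y)^{-1-\alpha}\le(hy)^{-1}$, the definition of $I_0$ gives
$r^\alpha I_0\le c_\alpha/(24h^3)$. The function $2^\alpha(3-\alpha)(4-\alpha)$ is log-concave and
equals $12$ at $\alpha=0$ and $\alpha=1$, so it is at least $12$ in between. With
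$\sqrt r/h\le1/2$ and \eqref{I}, this gives $r^{\alpha/2}I_1\le c_\alpha/(24h^2)$.
Also $(r+\frac34)^\beta\le r+\frac34$. Therefore
\begin{align*}
T_n&\le\frac{c_\alpha}{24h^2}\Big[\frac{|x_n|^2}{r^2h}+\frac2r|x_n||x_{n-1}|+(4r+3)|x_{n-1}|^2\Big]\\
&\le\frac{c_\alpha}{24h^2}\Big[\Big(\frac1h+\frac12\Big)\frac{|x_n|^2}{r^2}+(4h+1)|x_{n-1}|^2\Big]
\le\frac{5c_\alpha}{96r^2h^2}|x_n|^2+\frac{19c_\alpha}{96h}|x_{n-1}|^2 ,
\end{align*}
where the last step uses $1/h\le3/4$. Since $5/96<1/18$ and $19/96<1/5$, part (a) follows.\qed

\subsection{Proof of Lemma \ref{lem:main}(b)}

Let $0<r<1/3$, and define
\begin{equation}\label{zeta}
\zeta(r)=\zeta_0+I_1/\delta,\qquad
\zeta_0=2-\alpha+(r-\beta)h^{-\alpha}=1+\beta(1-h^{-\alpha})+rh^{-\alpha}.
\end{equation}
We have $r+h^{-2}\le1$, because $(1-r)h^2=1+r(1-r-r^2)\ge1$. So \eqref{I} gives
\[
1\le\zeta(r)\le1+(1-h^{-\alpha})+h^{-\alpha}(r+h^{-2})\le2 .
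\]
Subtract \eqref{split1} at level $n-1$ from \eqref{split2} at level $n$. The result is
\[
\D^n-\D^{n-1}=\tau_{n-1}^{-\alpha/2}\Big[(\alpha+2r)h^{-\alpha}u
-\alpha\big((\zeta_0+\theta_{n-1})x_{n-1}-\xi_{n-1}x_{n-2}\big)\Big]-Z,
\]
where
\[
Z=\int_{-\infty}^{t_{n-2}}\big[K(t_{n-1}-s)-K(t_n-s)\big](v^{n-1}-V_{n-1}(s))\zd s .
\]
We take the inner product with $\nu w_n/r=\nu\tau_{n-1}^{\alpha/2}u$. The kernel in $Z$ is
positive, and its integral is
\[
W(\tau_{n-1})-W(h\tau_{n-1})=\beta(2-\alpha)(1-h^{-\alpha})\tau_{n-1}^{-\alpha}
\le2r\tau_{n-1}^{-\alpha}.
\]
Young's inequality under the integral therefore gives
\[
\frac\nu r(Z,w_n)\le Y_n+\nu^2r|u|^2\le Y_n+\frac{\nu r}6|u|^2 .
\]
Moreover $(\alpha+2r)h^{-\alpha}\ge(\alpha+2r)/h\ge\alpha+\frac34r$, and $\alpha\nu=2\delta$.
Put $z=(\zeta(r)+\theta_{n-1})x_{n-1}-\xi_{n-1}x_{n-2}$. By \eqref{T} and the bounds just obtained,
\[
\frac\nu r(\D^n-\D^{n-1},w_n)+Y_n-T_n
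\ge\Big(2\delta-I_0+\frac7{12}\nu r\Big)|u|^2-2\delta(u,z)-I_2|x_{n-1}|^2 .
\]
From \eqref{I} we have $I_0\le\delta$ and $I_2\le c_\alpha/(6h)$. Since
$|u|^2-2(u,z)\ge-|z|^2$ and $r|u|^2=r^{\alpha-1}|x_n|^2$, part (b) follows.\qed

\section{Sharpness of the step-ratio conditions}

We first show that the correction term in Theorem \ref{thm:dgs} is needed.

\begin{theorem}\label{thm:nodgs}
Let $\alpha\in(0,1)$, $\tau_1=1$ and $\tau_2=\tau_3=r$. If $r$ is small enough, the form
$\sum_{n=1}^3(\diff v^n)(\dfd v)^n$ takes negative values, and no DGS of the form \eqref{olddgs} exists.
\end{theorem}

\begin{proof}
Take $w_1=0$, $w_2=1$ and $w_3=-2$. By \eqref{split2} and \eqref{piece},
\[
\D^2=\frac{2+\alpha/r}{(1+r)^\alpha},\qquad
\D^3=O(r^{-\alpha})+\int_0^1K(2r+y)\frac{y(1-y)}{r(1+r)}\zd y .
\]
As $r\to0$, we get $r\D^2\to\alpha$ and $r\D^3\to c_\alpha\int_0^1y^{-\alpha}(1-y)\zd y=\alpha$.
Hence $r(w_2\D^2+w_3\D^3)\to-\alpha$. Since $w_1=0$ forces $\G_1=0$, this contradicts \eqref{olddgs}.
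\end{proof}

Our examples for the TFCH model use small data. For an integer $m>1/\epsilon$, let $\psi$ be a
real periodic function with $-\Delta\psi=m^2\psi$ and $\|\psi\|^2=\kappa m^2$, and put
$\lambda=\kappa m^2(\epsilon^2m^2-1)$. We allow $\alpha=1$, which means the formula \eqref{bdf2}.

\begin{lemma}\label{lem:linear}
Let $\alpha\in(0,1]$, and fix a mesh with $B_0^{(n)}>\kappa/(4\epsilon^2)$ for all $n$.
Let $y^0=1$ and $(\dfd y)^n=-\lambda y^n$. For $\phi^0=a\psi$ and $a\to0$, the solution of
\eqref{scheme} satisfies
\[
E[\phi^n]=E[0]+\frac{a^2\lambda}2(y^n)^2+o(a^2),\qquad
\frac1\kappa\|\diff\phi^n\|_{-1}^2=a^2(\diff y^n)^2+o(a^2).
\]
For small $a$ it depends continuously in $H^4(\Omega)$ on the order, near the given value of $\alpha$.
\end{lemma}

\begin{proof}
The solution is unique, by the monotonicity estimate in the proof of Theorem \ref{thm:energy}.
The residual of \eqref{scheme} is a smooth map of $(a,\phi^1,\dots,\phi^N)\in\mathbb R\times(H^4)^N$
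into $(L^2)^N$, with coefficients continuous in $\alpha\in(0,1]$. At the origin, its derivative in
$(\phi^1,\dots,\phi^N)$ is lower triangular with diagonal entries
$B_0^{(n)}+\kappa(\epsilon^2\Delta^2+\Delta)$. These are invertible, since their Fourier symbols
are at least $B_0^{(n)}-\kappa/(4\epsilon^2)>0$. The implicit function theorem gives the continuity
and the expansion $\phi^n=ay^n\psi+o(a)$ in $H^4$, from which both formulas follow.
\end{proof}

When we apply this lemma, the ratios $r_k$ and the number $\lambda\tau_1^\alpha$ will be fixed
first. They determine the $y^n$. Letting $m\to\infty$ then makes $\tau$ arbitrarily small and
every $B_0^{(n)}$ arbitrarily large.

The next theorem shows that $r^\star$ in \eqref{range} cannot be replaced by a larger constant.
Part (a) concerns compatible energy laws for the TFCH model. Part (b) concerns the flows of
Remark \ref{rem:general}, and involves no choice of a modified energy.

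\begin{theorem}\label{thm:optimal}
Let $\bar r>r^\star$ and $\tau_0>0$.
\begin{itemize}
\item[(a)] There are a mesh with $r_k\le\bar r$ and $\tau\le\tau_0$, and smooth data $\phi^0$,
such that the solution of \eqref{scheme} tends, as $\alpha\to1^-$, to a BDF2 solution with
$\En[\phi^4]>\En[\phi^3]$. Hence every modified energy whose values tend to \eqref{bdf2energy}
increases at level $4$ for all $\alpha$ close to $1$.
\item[(b)] There is a mesh with $r_k=\bar r$ for $2\le k\le N$ and $\tau\le\tau_0$ with the
following property. For every $\alpha$ close to $1$, there are a convex
$\mathsf E\in C^1(\mathbb R)$, bounded below, and a solution of $(\dfd v)^n=-\mathsf E'(v^n)$
with $\mathsf E(v^N)>\mathsf E(v^0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\varrho=\bar r^2/(1+2\bar r)$. The assumption $\bar r>r^\star$ means that $\varrho^2>\bar r$.

(a) Let $\alpha=1$, $\tau_1=\tau_2=3/\lambda$, $r_3=\eta$ and $r_4=r_5=\bar r$. Then $y^1=1/4$,
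$y^2=0$ and $\diff y^3=y^3\ne0$. The equation at level $4$ is
\[
\frac{1+2\bar r}{1+\bar r}\big(\diff y^4-\varrho y^3\big)=-3\bar r\eta\big(y^3+\diff y^4\big),
\]
so $\diff y^4/y^3\to\varrho$ as $\eta\to0$. Let $P=\bar r^{3/2}/(2+2\bar r)$ and
$e_n=\frac\lambda2(y^n)^2+P(\diff y^n)^2/\tau_n$. Since $\lambda\tau_3=3\eta\to0$,
\[
\frac{\tau_3}{(y^3)^2}(e_4-e_3)\longrightarrow P\Big(\frac{\varrho^2}{\bar r}-1\Big)>0 .
\]
Fix a small $\eta$ with $e_4>e_3$, and then take $m$ large. By Lemma \ref{lem:linear},
$\En[\phi^4]-\En[\phi^3]=a^2(e_4-e_3)+o(a^2)$, which is positive for small $a\neq0$.

(b) Take $N\ge3$ steps with the constant ratio $\bar r$. Let $v^0=0$ and $v^1=1$. Define
$v^2,\dots,v^{N-1}$ by $(\dfd v)^n=0$, and set $\diff v^N=\varrho^{N-1}/2$. For $\alpha=1$ we have
\[
\diff v^n=\varrho^{n-1}\quad(1\le n<N),\qquad D_2v^1=\frac1{\tau_1},\qquad
D_2v^N=-\frac{1+2\bar r}{1+\bar r}\,\frac{\diff v^N}{\tau_N}<0 .
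\]
Let $\mathsf E'$ be the continuous piecewise linear function with nodal values
$\mathsf E'(v^n)=-(\dfd v)^n$ for $1\le n\le N$, extended by constants outside $[v^1,v^N]$.
It is nondecreasing and changes sign, so $\mathsf E$ is convex and bounded below. Integration gives
\[
\tau_1\big(\mathsf E(v^N)-\mathsf E(v^0)\big)\ge\frac18\Big(\frac{\varrho^2}{\bar r}\Big)^{N-1}
-1-\frac\varrho2 .
\]
Choose $N$ so that the right-hand side is positive, and then $\tau_1$ so that $\tau\le\tau_0$.
The strict inequalities $\diff v^n>0$, $(\dfd v)^1>0>(\dfd v)^N$ and
$\mathsf E(v^N)>\mathsf E(v^0)$ persist for $\alpha$ close to $1$, by continuity.
\end{proof}

Finally, there is no order $\alpha\in(0,1)$ for which \eqref{scheme} is energy stable on all
meshes, however small the steps.

\begin{theorem}\label{thm:unbounded}
For $\alpha\in(0,1)$ and $r>0$, put $A=2+\alpha/r$, $B=\alpha r-2\beta$ and
$C=(2-\alpha)(1+r)^\alpha$. Suppose that
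\begin{equation}\label{bad}
B>A+C+2\sqrt{2AC},
\end{equation}
as is the case for all large $r$. Then there are meshes with $r_2=r$ and arbitrarily small $\tau$,
and smooth data $\phi^0$, for which the solution of \eqref{scheme} has $E[\phi^2]>E[\phi^0]$.
\end{theorem}

\begin{proof}
Take $N=2$ and $\Gamma(2-\alpha)\lambda\tau_1^\alpha=s$, where $s=\sqrt{2A/C}$. By \eqref{split1}
and \eqref{split2}, $\D^1=(2-\alpha)\tau_1^{-\alpha}w_1$ and $\D^2=t_2^{-\alpha}(Aw_2-Bw_1)$. Hence
\[
y^1=\frac1{1+s},\qquad y^2=\frac{A-Bs}{(1+s)(A+Cs)} .
\]
Thus $y^2<-1$ exactly when $B>A+C+2A/s+Cs$, which is \eqref{bad}. Now apply Lemma \ref{lem:linear}.
\end{proof}

\begin{remark}[graded meshes]
It is observed in \cite[Remark 2]{LLZ} that the theory there excludes the mesh
$t_k=T(k/N)^\gamma$ with $\gamma=(3-\alpha)/\alpha$, the grading used for the optimal global rate.
For $\alpha\le2/5$ this exclusion is unavoidable if one wants $E[\phi^n]\le E[\phi^0]$.
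Indeed, $r_2=2^\gamma-1$ gives $A\le2.01$ and $C\le16$, so the right-hand side of \eqref{bad} is
less than $34.1$. On the other hand
$B\ge\alpha2^{3/\alpha-1}-2\ge\frac25\cdot2^{13/2}-2>34.2$.
\end{remark}

\begin{remark}[what remains open]
Theorems \ref{thm:energy} and \ref{thm:optimal} determine the best step-ratio range, independent
of $\alpha$, for a compatible energy law. They do not determine the best upper bound for a fixed
$\alpha$. The bound $R(\alpha)>1/\alpha$ has the right order as $\alpha\to0$: condition
\eqref{bad} holds at $r=10/\alpha$ for small $\alpha$, because $10>4+4\sqrt2$. We do not know
whether the second line of \eqref{mesh} can be dropped. It concerns only $\alpha<1/3$ and ratios
above $5$, so it does not affect the range \eqref{range}.
\end{remark}

\end{document}
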